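\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title[Domain truncation for flow past a body]{Spectral exactness of domain truncation for the linearised Navier--Stokes flow past a body}
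\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier--Stokes equations linearised at a steady three-dimensional flow past a body, at arbitrary Reynolds number. The essential spectrum is a solid parabola. We prove that Dirichlet truncation to boxes whose width grows faster than exponentially in their length is spectrally exact: there is no spectral pollution, and every spectral point, including every interior point of the parabola, is a limit of eigenvalues. We compute the limiting density of the non-real eigenvalues, which depends neither on the body nor on the flow.

For boxes of bounded aspect ratio with free-slip side walls, we prove convergence of the growth rate for every flow, and spectral exactness for axisymmetric flows. Exactness and convergence of the growth rate both fail for the convection--diffusion operator with the same essential spectrum. The difference is due to the pressure.\\[0.2cm]
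\emph{Classification:} 35P20 \: 35Q30 \: 47A58 \: 76E09
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The stability problem for flow past a body}
The subject of this article is the approximation, by truncation of the flow domain, of the spectrum that governs the linear stability of a steady viscous flow past a body $K\subset\R^3$. We choose units in which the viscosity is $1$ and the velocity at infinity is $e_1$, so that the Reynolds number is the diameter of $K$. If $U$ is the steady flow, a perturbation $e^{-\la t}u$ satisfies
\begin{equation}\label{LNS}
-\Delta u+U\cdot\nabla u+u\cdot\nabla U+\nabla p=\la u,\quad \Div u=0\quad\text{in }\R^3\setminus K,\qquad u|_{\p K}=0 .
\end{equation}
By a theorem of Babenko \cite{Bab}, see also \cite{FN}, the spectrum of the associated operator $A$ consists of the solid parabola
\[
\Pi=\{\la\in\C:\ \re\la\ge(\im\la)^2\}
\]
and of isolated eigenvalues outside $\Pi$.

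In practice \eqref{LNS} is solved in a large box with an artificial inflow and outflow. The computed spectra contain families of eigenvalues which move with the size of the box, known as box modes or arc branches. Following an observation of Buell and Huerre \cite{BH}, Lesshafft \cite{Les} gave numerical evidence that they are caused by pressure feedback from the outflow to the inflow. The influence of the artificial boundary is still being studied numerically, see e.g.\ \cite{CSK}. This raises the question whether the truncated spectra converge to $\sigma(A)$. As far as we know, it has not been decided even whether the computed growth rate converges.

The existing theory addresses one half of the question. B\"ogli, Marletta and Tretter \cite{BMT} showed that spurious limit points lie in the essential numerical range, and their method was carried over to solenoidal fields, for Maxwell and Drude--Lorentz systems, in \cite{BFMT,FM}. The same reasoning applies to \eqref{LNS}, see Proposition \ref{prop:poll}. It gives no information on whether $\Pi$ is approximated. Results of the latter kind are known for dissipative barrier problems, see Marletta and Naboko \cite{MN} and, in every dimension, Colbrook and Marletta \cite{CM}. There the essential spectrum is real.

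In the presence of a drift the known results point the other way. The convection--diffusion operator $-\Delta+\p_1$ also has essential spectrum $\Pi$, but its Dirichlet truncations have spectrum in $[\frac14,\infty)$, cf.\ \cite{RT,BMT}. More generally, for systems on an interval with separated boundary conditions, eigenvalues accumulate on the absolute spectrum instead of the essential spectrum, by the work of Kulikovskii \cite{Kul} and Sandstede and Scheel \cite{SS}. Moreover, the truncated resolvents are exponentially large inside $\Pi$, so that neither the body nor the algebraic tail of $U-e_1$ is a small perturbation there.

We show that, for \eqref{LNS}, truncation nevertheless recovers all of $\Pi$. The mechanism is the feedback described in \cite{Les}. A vortical wave of transverse wavenumber $k$ which grows downstream like $e^{(k+i\xi)x_1}$ is balanced by a pressure wave which decays upstream at the rate $k$. This happens at
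\begin{equation}\label{Lambda}
\la=\Lambda(k,\xi):=k+\xi^2+i\xi(1-2k),\qquad 0<k<\tfrac12,
\end{equation}
and these curves sweep out a dense subset of $\Pi$.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item We write $x=(x_1,y)\in\R\times\R^2$ and $u=(u_1,u_\perp)$. The ball $\{|x|<t\}$ is $B_t$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$.
\item $\sigma(T)$ and $\varrho(T)$ are the spectrum and resolvent set of $T$. Eigenvalues are always repeated according to algebraic multiplicity.
\item $s_j(T)$ are the singular values and $\|T\|_p$ is the Schatten norm. For Weyl's inequality, Lidskii's theorem and the determinants $\det$, $\det_2$ we refer to \cite{Sim}.
\item $\Pi_+=\{\la:\im\la>0,\ \re\la>(\im\la)^2\}$. The map $\Lambda$ is a diffeomorphism of $(0,\frac12)\times(0,\infty)$ onto $\Pi_+$, with Jacobian $1-2k+4\xi^2$. Indeed, $k$ is the unique solution in $(0,\frac12)$ of $k+(\im\la)^2(1-2k)^{-2}=\re\la$.
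\item $c$ and $C$ denote positive constants which do not depend on the size of the box.
\end{itemize}

\subsection{Operator formulation and main results}
Let $K$ be the closure of a bounded Lipschitz domain with connected exterior. Let $U=e_1+w$, where $w$ is a real Lipschitz vector field, which we extend to $\R^3$. Throughout we assume that $\varpi:=|w|+|\nabla w|$ satisfies
\begin{equation}\label{H}
\varpi\in L^{12/5}\cap L^\infty,\qquad \varpi(x)=O(|x|^{-1})\quad\text{and}\quad |y|\,\varpi(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}

This holds for every steady flow with finite Dirichlet integral past a smooth body, at every Reynolds number. Indeed, by \cite[Sections X.6, X.8]{Gal} such a flow has $\varpi\in L^q$ for all $q>2$ and, for every $\eps>0$ and large $|x|$,
\[
\varpi(x)\le C|x|^{-1}(1+|x|-x_1)^{-1}+C_\eps|x|^{-3/2+\eps}.
\]
The last condition in \eqref{H} then follows from $|y|^2\le2|x|(|x|-x_1)$.

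Let $\cV_\infty$ be the space of solenoidal fields in $H^1(\R^3)^3$ which vanish on $K$. The operator $A$ acts in the $L^2$-closure of $\cV_\infty$ and is associated with the sectorial form $(\nabla u,\nabla v)+(\p_1u,v)+\fb[u,v]$, where
\[
\fb[u,v]=(w\cdot\nabla u+u\cdot\nabla w,v).
\]

Fix $a\in(0,1)$ and let $D$ be the unit disc or the square $(-1,1)^2$. A \emph{box} is a set
\[
Q=I\times RD,\qquad I=(-a\ell,(1-a)\ell),
\]
with $\ell$ and $R$ large. Its \emph{wall} is $I\times\p(RD)$. Let $\cV^0$ be the space of solenoidal $u\in H^1(Q)^3$ with $u=0$ on the two ends and $u\cdot n=0$ on the wall. On $\cV^0$ define
\[
\fa^0[u,v]=(\nabla u,\nabla v)+\varkappa\int_{\rm wall}u_\perp\cdot\overline{v_\perp}+(\p_1u,v),\qquad \fa=\fa^0+\fb,
\]
where $\varkappa=1/R$ for the disc and $\varkappa=0$ for the square. The truncated operator $A_Q$ is associated with the restriction of $\fa$ to one of two spaces $\cV$:
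\begin{itemize}[leftmargin=*]
\item \emph{free-slip wall}: $\cV=\{u\in\cV^0:u=0\text{ on }K\}$. The conditions on the wall are then $u\cdot n=0$ and $n\times\curl u=0$.
\item \emph{no-slip wall}: $\cV=\{u\in\cV^0:u=0\text{ on }K\cup\p Q\}$. This is the Dirichlet truncation.
\end{itemize}
In both cases $A_Q$ has compact resolvent. For a sequence of boxes $Q_n$ we write $A_n=A_{Q_n}$. The approximation is \emph{spectrally exact} if $\dist(\la,\sigma(A_n))\to0$ for every $\la\in\sigma(A)$, and every accumulation point of a sequence $\la_n\in\sigma(A_n)$ belongs to $\sigma(A)$.

Our first result provides boxes which work for all bodies and all flows.

\begin{theorem}\label{thm:wide}
Let $\ell_n\to\infty$ and $\ell_n^{-1}\log R_n\to\infty$. Then, with either wall condition, $(A_n)_n$ is a spectrally exact approximation of $A$. Moreover, for every $\varphi\in C_c(\Pi_+)$,
\begin{equation}\label{density}
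\frac1{|Q_n|}\sum_{\la\in\sigma(A_n)}\varphi(\la)\longrightarrow\frac1{4\pi^2}\int_0^\infty\!\!\int_0^{1/2}\varphi(\Lambda(k,\xi))\,k\,dk\,d\xi .
\end{equation}
\end{theorem}

All spectra are symmetric about the real axis, so \eqref{density} also describes the lower half of $\Pi$. The other two results concern boxes of bounded aspect ratio:
\begin{equation}\label{aspect}
R_n\to\infty,\qquad c\le\ell_n/R_n\le C,\qquad\text{free-slip wall}.
\end{equation}

\begin{theorem}\label{thm:origin}
Assume \eqref{aspect}. For all $\eps,\delta>0$ and all large $n$, the operator $A_n$ has at least $R_n^{2-\delta}$ eigenvalues in $\{|\la|<\eps\}$. Moreover,
\[
\inf\re\sigma(A_n)\longrightarrow\inf\re\sigma(A).
\]
\end{theorem}

\begin{theorem}\label{thm:axi}
Assume \eqref{aspect}, let $D$ be the disc, and let $K$ and $U$ be invariant under rotations about the $x_1$-axis. Then $(A_n)_n$ is spectrally exact, and $\dist(\la,\sigma(A_n))=O(1/R_n)$ locally uniformly for $\la\in\Pi_+$.
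\end{theorem}

\begin{rem}
For flows without symmetry we do not know whether the points of $\Pi\setminus\{0\}$ are approximated under \eqref{aspect}. We do not treat other outflow conditions, and the base flow is not recomputed on the box.
\end{rem}

In Section \ref{sec:numr} we exclude spectral pollution and compare $A_Q$, in Hilbert--Schmidt norm, with the operator of the uniform flow in the empty box. In Section \ref{sec:red} we decompose the latter into ordinary differential operators. Its non-real eigenvalues lie on curves separated by corridors of width of order $1/\ell$, which lead out of $\Pi$. In Section \ref{sec:wide} we carry a comparison of determinants along these corridors and obtain Theorem \ref{thm:wide}. Section \ref{sec:origin} derives Theorem \ref{thm:origin} from a singularity in the boundary term of a resolvent trace. Section \ref{sec:axi} proves Theorem \ref{thm:axi}, using modes of large angular momentum. Section \ref{sec:ex} discusses the flow past a sphere.

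\section{Numerical range and comparison with the uniform flow}\label{sec:numr}

Let $A^0_Q$ be the operator associated with $\fa^0$ on $\cV^0$. For $u\in\cV^0$, the number $(\p_1u,u)$ is imaginary and has modulus at most $\|\nabla u\|\|u\|$. Hence
\begin{equation}\label{numran}
\fa^0[u,u]\in\Pi\qquad\text{if }\|u\|=1 .
\end{equation}
Fix $c_0\ge1$ so large that, pointwise and for every field $u$,
\begin{equation}\label{coerc}
|\nabla u|^2+\re\big((U\cdot\nabla u+u\cdot\nabla U)\cdot\bar u\big)+c_0|u|^2\ge\tfrac12(|\nabla u|^2+|u|^2).
\end{equation}
Then $\fa':=\fa+c_0(\cdot,\cdot)$ and $\fa^0+c_0(\cdot,\cdot)$ are bounded and coercive on $\cV^0$, uniformly in $Q$.

For $f\in L^2(Q)^3$ and $\la\in\varrho(A_Q)$, let $S(\la)f$ be the solution $u\in\cV$ of $\fa[u,v]-\la(u,v)=(f,v)$, $v\in\cV$. Define $S^0(\la)$ in the same way from $\fa^0$ and $\cV^0$. We abbreviate $S=S(-c_0)$, $S^0=S^0(-c_0)$ and $z=\la+c_0$. The resolvent identity gives $(1-zS)^{-1}=1+zS(\la)$, the same for $S^0$, and
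\begin{equation}\label{resid}
S(\la)-S^0(\la)=(1+zS(\la))(S-S^0)(1+zS^0(\la)).
\end{equation}

The first assertion of the next proposition is Babenko's theorem, and the proof of the others follows \cite{BMT,BFMT,FM}.

\begin{prop}\label{prop:poll}
The spectrum of $A$ consists of $\Pi$ and of isolated eigenvalues outside $\Pi$. If $\ell_n,R_n\to\infty$, then the following hold with either wall condition.
\begin{enumerate}[(i)]
\item Every compact set $\cK\subset\varrho(A)$ lies in $\varrho(A_n)$ for large $n$, and $\|S_n(\la)\|\le C$ on $\cK$.
\item If $\la_0\in\sigma(A)\setminus\Pi$, then $\dist(\la_0,\sigma(A_n))\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Solenoidal wave packets of frequency $\eta\in\R^3\setminus\{0\}$, supported far from $K$, are Weyl sequences at $|\eta|^2+i\eta_1$. Hence $\Pi\subset\sigma(A)$. The inclusion \eqref{numran} also holds on $\cV_\infty$, where the form $\fb$ is compact because $\varpi\to0$. The first assertion follows from the analytic Fredholm theorem in the connected set $\C\setminus\Pi$.

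(i) Otherwise, along a subsequence, there are $\la_n\to\la\in\cK$ and $u_n$ with $\|u_n\|=1$ and $\|(A_n-\la_n)u_n\|\to0$. By \eqref{coerc} the norms $\|u_n\|_{H^1}$ are bounded, so we may assume that $u_n\rightharpoonup u\in\cV_\infty$ in $H^1_{\rm loc}$. Compactly supported fields are dense in $\cV_\infty$, see \cite[Section III.4]{Gal}. Hence $(A-\la)u=0$, and so $u=0$. By Rellich's theorem $\|\varpi u_n\|\to0$. Thus $\fb[u_n,u_n]\to0$ and $\fa^0[u_n,u_n]\to\la$. By \eqref{numran} we get $\la\in\Pi\subset\sigma(A)$, a contradiction.

(ii) Let $f$ be an eigenfunction and let $\Gamma\subset\varrho(A)$ be a small circle around $\la_0$. By (i) and the same passage to the limit, $S_n(\la)f\rightharpoonup(\la_0-\la)^{-1}f$, boundedly on $\Gamma$. Hence $\oint_\Gamma(S_n(\la)f,f)\,d\la\ne0$ for large $n$.
\end{proof}

Let $\iota:H^1(Q)^3\to L^2(Q)^3$ be the embedding. The boxes are uniformly Lipschitz, so they have uniformly bounded extension operators. The Kato--Seiler--Simon inequality $\|g(1-\Delta)^{-1/2}\|_p\le C\|g\|_{L^p(\R^3)}$, valid for $p>3$ by \cite[Theorem 4.1]{Sim}, therefore gives
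\begin{equation}\label{KSS}
\|g\iota\|_p\le C\|g\|_{L^p(Q)},\qquad p>3.
\end{equation}
Both $S$ and $S^0$ have the form $\iota M\iota^*$ with $\|M\|\le2$. With Weyl's inequality we obtain
\begin{equation}\label{schatten}
\|S\|_p^p+\|S^0\|_p^p\le C|Q|\quad(p>\tfrac32),\qquad\sum_{\la\in\sigma(A_Q)}|\la+c_0|^{-2}\le C|Q|,
\end{equation}
and the last bound also holds for $A_Q^0$.

\begin{prop}\label{prop:HS}
Let $\Sigma_1=\{x\in Q:\dist(x,\p Q)<1\}$. For the free-slip wall,
\[
\|S-S^0\|_2\le C\big(|Q|^{1/12}+\|\varpi\|_{L^4(\Sigma_1)}|Q|^{1/4}\big).
\]
In particular $\|S-S^0\|_2\le C|Q|^{1/4}$, and $\|S-S^0\|_2\le CR^{1/4}$ under \eqref{aspect}.
\end{prop}

\begin{proof}
Let $S^1$ be the solution operator of $\fa'$ on $\cV^0$. If $u$ is one of $S^1f$, $(S^1)^*f$, $(S^0)^*f$, then $\|u\|_{H^1}\le C\|f\|$, and $u$ solves the Stokes system in $Q$ with a right-hand side of $L^2$-norm at most $C\|f\|$. The interior estimate for that system \cite[Section IV.4]{Gal} gives
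\begin{equation}\label{interior}
|u(x)|+\|u\|_{H^2(x+B_{1/2})}\le C\|f\|,\qquad x\in Q\setminus\Sigma_1 .
\end{equation}

We have $(S^1-S^0)f=-S^0(w\cdot\nabla S^1f+S^1f\cdot\nabla w)$, so $\|S^1-S^0\|_2\le C\|\varpi(S^0)^*\|_2$. By the pointwise bound in \eqref{interior}, the part of $\varpi$ outside $\Sigma_1$ contributes at most $C\|\varpi\|_{L^2(Q)}\le C|Q|^{1/12}$. By \eqref{KSS}, the part in $\Sigma_1$ contributes at most $C\|\varpi1_{\Sigma_1}\iota\|_4\|\iota\|_4\le C\|\varpi\|_{L^4(\Sigma_1)}|Q|^{1/4}$.

It remains to insert the body. Fix an open ball $B\supset K$. A cut-off and Bogovskii's operator on an annulus \cite[Section III.3]{Gal} give, for $v\in\cV^0$, a solenoidal field $Zv\in H^1_0(B)^3$ with $Zv=v$ on $K$ and $\|Zv\|_{H^1}\le C\|v\|_{H^1(B)}$. Put $u=S^1f$, $v=(S^1)^*g$ and $e=u-Sf$. Then $\fa'[e,\cdot]$ vanishes on $\cV$, which contains $e-Zu$ and $v-Zv$. Hence $\fa'[e,e]=\fa'[e,Zu]$ and $(e,g)=\fa'[e,v]=\fa'[e,Zv]$. It follows that
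\[
|((S^1-S)f,g)|\le C\|S^1f\|_{H^1(B)}\|(S^1)^*g\|_{H^1(B)}.
\]
Thus $S^1-S=Y_2^*MY_1$ with $\|M\|\le C$, where $Y_1,Y_2:L^2(Q)^3\to H^1(B)^3$ are the restrictions of $S^1$ and $(S^1)^*$ to $B$. By \eqref{interior} these factor boundedly through $H^2(B)^3$, so $\|Y_j\|_4\le C$. Therefore $\|S^1-S\|_2\le C$.

Finally, $\varpi\in L^4(\R^3)$, and under \eqref{aspect} we have $\|\varpi\|_{L^4(\Sigma_1)}\le CR^{-1/2}$.
\end{proof}

In a wide box the wall condition has little effect.

\begin{prop}\label{prop:wall}
If $\ell\le R^{1/4}$, then $\|S-S^0\|_2^2\le C|Q|R^{-1/128}$ with either wall condition.
\end{prop}

\begin{proof}
By Proposition \ref{prop:HS} it suffices to estimate the difference $X$ of the operators $S$ for the two wall conditions. Let $e=Xf$. Then $\|e\|_{H^1}\le C\|f\|$, and $\fa'[e,\cdot]$ vanishes on the no-slip space.

Put $b=R^{1/2}$ and let $\Sigma$ be the part of $Q$ within distance $b$ of the wall. Choose $\zeta(y)\in[0,1]$ which vanishes near the wall, equals $1$ outside $\Sigma$, and satisfies $|\nabla^j\zeta|\le Cb^{-j}$ for $j=1,2$. The plane field $\int_Ie_\perp\,dx_1$ is solenoidal and tangent to $\p(RD)$, so it equals $\nabla^\perp\Psi$ with $\Psi\in H^1_0(RD)$. Choose $\vartheta\in C_c^\infty(I)$ with integral $1$ and $\|\vartheta\|_{H^1}\le C\ell^{-1/2}$. With $g=\nabla\zeta\cdot e_\perp$ and $\langle g\rangle=\int_Ig\,dx_1$, define
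\[
r_\perp=\vartheta\,\Psi\,\nabla^\perp\zeta,\qquad r_1=-\int_{-a\ell}^{x_1}(g-\vartheta\langle g\rangle)\,dx_1 .
\]
Since $\Div r_\perp=-\vartheta\langle g\rangle$, the field $\zeta e+r$ is solenoidal. It vanishes on $K\cup\p Q$, so $\fa'[e,\zeta e+r]=0$.

Poincar\'e's inequality for $\Psi$ in the layer of width $b$ gives $\|r_\perp\|_{H^1}\le C\|1_\Sigma e\|$. Also $\|r_1\|_{H^1}\le C\ell b^{-1}\|e\|_{H^1}$. We bound $\re\fa'[e,\zeta e]$ from below by \eqref{coerc} and find
\[
\|Xf\|^2\le C\|f\|\big(\|1_\Sigma Xf\|+\ell b^{-1}\|f\|\big).
\]
By the min-max principle and \eqref{KSS}, $s_j(X)^2\le C\big((|\Sigma|/j)^{1/4}+\ell b^{-1}\big)$. Here $|\Sigma|\le C|Q|R^{-1/2}$, so for $J=\lceil|Q|R^{-1/4}\rceil$ we get $s_J(X)\le CR^{-1/32}$. By \eqref{schatten},
\[
\|X\|_2^2\le CJ+s_J(X)^{1/4}\|X\|_{7/4}^{7/4}\le C|Q|R^{-1/128}.\qedhere
\]
\end{proof}

\section{Spectrum of the reduced operators}\label{sec:red}

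\subsection{Separation of variables}
Let $\phi$ and $\chi$ run through orthonormal bases of Neumann and Dirichlet eigenfunctions of $-\Delta$ in $RD$. We denote the eigenvalue by $k^2$ and call $k$ the wavenumber. The fields $\nabla\phi/k$ and $\nabla^\perp\chi/k$ with $k>0$ form an orthonormal basis of $L^2(RD)^2$. They are the eigenfields of the form
\[
\|\nabla v\|^2+\varkappa\int_{\p(RD)}|v|^2=\|\Div v\|^2+\|\curl v\|^2,\qquad v\in H^1(RD)^2,\quad v\cdot n=0 .
\]
We expand $u\in\cV^0$ in these bases. The coefficient of the constant function in $u_1$ vanishes, because there is no flux through the ends. Hence $\cV^0$ is the orthogonal sum of \emph{channels} of two kinds,
\[
u=(k\psi\phi,\ \psi'\nabla\phi/k),\quad\psi\in H^2_0(I),\qquad\text{and}\qquad u=(0,\ \psi\nabla^\perp\chi/k),\quad\psi\in H^1_0(I),
\]
and $A_Q^0$ is the direct sum of corresponding operators $P_k$ and $T_k$. In terms of $\psi$, the form $\fa^0-\la(\cdot,\cdot)$ is given in the two cases by the differential expressions
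\begin{equation}\label{ODE}
(\p^2-k^2)(\p^2-\p-k^2+\la)\qquad\text{and}\qquad-(\p^2-\p-k^2+\la).
\end{equation}

The numerical ranges of $P_k$ and $T_k$ lie in $k^2+\Pi$. The operator $e^{-x_1/2}T_ke^{x_1/2}$ is self-adjoint, and therefore
\begin{equation}\label{toroidal}
\sigma(T_k)\subset[\tfrac14,\infty),\qquad\|(T_k-\la)^{-1}\|\le e^{\ell/2}|\im\la|^{-1}.
\end{equation}
The embedding $H^1(I)\subset L^2(I)$ has Hilbert--Schmidt norm at most $C\ell^{1/2}$. Hence
\begin{equation}\label{trace1}
\|(P_k+c_0)^{-1}\|_1\le C\ell\qquad\text{for all }k>0.
\end{equation}

The characteristic roots of the first expression in \eqref{ODE} are $-k,\mu_-,k,\mu_+$, where
\[
\mu_\pm=\tfrac12(1\pm\gamma),\qquad\gamma=\sqrt{1+4k^2-4\la},\qquad\re\gamma\ge0 .
\]
They satisfy $\la=k^2+\mu_--\mu_-^2$, $(\mu_+\pm k)(\mu_-\pm k)=\la\pm k$, and
\[
\beta_\pm:=(k\pm\mu_-)(\mu_+\mp k)=k\gamma\pm(\la-2k^2).
\]
Translate $I$ to $(0,\ell)$. Let $\Delta_k$ be the determinant of the values and first derivatives, at $0$ and $\ell$, of the four corresponding exponentials. Laplace expansion gives
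\begin{equation}\label{Delta}
\Delta_k=e^{\mu_+\ell}\big(\beta_+e^{k\ell}+\beta_-e^{-k\ell}\big)+e^{\mu_-\ell}\big(\beta_-e^{k\ell}+\beta_+e^{-k\ell}\big)-2k\gamma(e^\ell+1).
\end{equation}
Thus $\Delta_k=4k\gamma e^{\ell/2}E_k$, with
\[
E_k(\la)=\cosh(k\ell)\cosh\frac{\gamma\ell}2-\cosh\frac\ell2+\frac{\la-2k^2}{k\gamma}\sinh(k\ell)\sinh\frac{\gamma\ell}2 .
\]

The Wronskian of the exponentials at $0$ is $\pm2k\gamma(\la^2-k^2)$. So, up to a constant factor,
\[
d_k(\la)=E_k(\la)/(\la^2-k^2)
\]
is the characteristic determinant formed from the fundamental system normalised at $0$. It is entire of order at most $\frac12$, and its zeros are the eigenvalues of $P_k$ with their algebraic multiplicities \cite[Chapter I]{Nai}. By Hadamard's factorisation theorem,
\begin{equation}\label{Hadamard}
\frac{d_k(\la)}{d_k(-c_0)}=\det\big(1-z(P_k+c_0)^{-1}\big),\qquad\sum_{\la'\in\sigma(P_k)}\frac1{(\la'-\la)^{2}}=-(\log d_k)''(\la).
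\end{equation}

\subsection{Eigenvalue curves and corridors}
Fix a compact set $G\subset\Pi_+$. In the rest of this section constants may depend on $G$, and $\ell$ is large. Choose $k_\sharp<\frac12$ and $0<\xi_-<\xi_+$ with $G\subset\Lambda((0,k_\sharp)\times(\xi_-,\xi_+))$. Let $\cK$ be a closed rectangle in the open upper half-plane whose interior contains all the points
\[
k^2+\mu-\mu^2,\qquad0\le k\le k_\sharp,\quad-1\le\re\mu\le k_\sharp,\quad\xi_-\le\im\mu\le\xi_+ .
\]
For $\mu=k+i\xi$ this point is $\Lambda(k,\xi)$, so $G\subset\cK$. Choose $k_*\ge1$ with $\re\la\le k_*^2-1$ on $\cK$. For $k\le k_*$ and $\la\in\cK$ we have $\re\gamma\ge c$ and $\im\gamma\le-c$. Put
\[
\alpha(k)=\frac1\ell\log\frac{\sinh k\ell}k,\qquad h(k,\la)=\frac{\la-2k^2}\gamma+k\coth k\ell,
\]
extended by continuity to $k=0$. Then $\alpha(k)-k=O(\ell^{-1}\log\ell)$ for $k\le k_*$. This improves to $O(1/\ell)$ if $k$ is bounded away from $0$.

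\begin{lemma}\label{lem:phase}
Let $\la\in\cK$. If $\frac12\le k\le k_*$, then $|E_k(\la)|\ge1$. If $0\le k\le\frac12$, then $\im h\ge c$, and the function
\[
\Phi(k,\la)=\mu_--\alpha(k)-\ell^{-1}\log h
\]
has the following properties.
\begin{enumerate}[(i)]
\item $2e^{-\ell/2}E_k=e^{-\ell\Phi}(1+O(e^{-c\ell}))-1-e^{-\ell}$, where the error term is holomorphic in $\la$. Also $\p_\la\Phi=\gamma^{-1}+O(1/\ell)$.
\item $\re\Phi$ is decreasing in $k$, and
\[
|\Phi(k,\la)-\Phi(k',\la)|\le C|\re\Phi(k,\la)-\re\Phi(k',\la)|.
\]
\item If $k\le k_\sharp$, $-1\le\re\omega\le0$ and $\xi_-\le\im\omega\le\xi_+$, then $\Phi(k,\la)=\omega$ has a unique solution $\la(k,\omega)\in\cK$. It is Lipschitz in $(k,\omega)$, uniformly in $\ell$, and at this solution $\mu_-=\omega+\alpha(k)+O(1/\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|h|\le C$ and $(\la-2k^2)/\gamma=(1-4k^2)/(4\gamma)-\gamma/4$. For $k\le\frac12$ this gives $\im h\ge-\im\gamma/4\ge c$. For $k\ge\frac12$ we have $h=\beta_+/\gamma+O(e^{-\ell})$, and $|\beta_+|\ge c$ because $|\im\mu_\pm|\ge c$. In both cases $|h|\ge c$, so the formula for $E_k$ yields
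\[
2e^{-\ell/2}E_k=h\,e^{\ell(\alpha-\mu_-)}(1+O(e^{-c\ell}))-1-e^{-\ell}.
\]
This proves the formula in (i), and the expression for $\p_\la\Phi$ follows from $\p_\la\mu_-=1/\gamma$. It also proves the first assertion, since $\re\mu_-\le\frac12-c$.

(ii) We have
\[
\p_k\Phi=-2k/\gamma-\alpha'(k)-\ell^{-1}\p_kh/h.
\]
Let $q=\min(1,k\ell)$. Then $\alpha'(k)=\coth k\ell-1/(k\ell)$ lies between $q/4$ and $q$. Moreover $|\p_kh|\le Cq$, $|2k/\gamma|\le Cq$ and $\re(2k/\gamma)\ge0$. Thus $-\re\p_k\Phi\ge q/8$ and $|\p_k\Phi|\le Cq$. Now integrate in $k$.

(iii) In the variable $\mu=\mu_-$ the equation reads
\[
\mu=\omega+\alpha(k)+\ell^{-1}\log h(k,k^2+\mu-\mu^2).
\]
Every solution lies within $C/\ell$ of $\omega+\alpha(k)$. On a small fixed disc about this point, the right-hand side is a contraction in $\mu$ with constant $O(1/\ell)$, and it is uniformly Lipschitz in $(k,\omega)$.
\end{proof}

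\begin{prop}\label{prop:count}
If $\ell_n,R_n\to\infty$, then \eqref{density} holds with $A^0_{Q_n}$ in place of $A_n$.
\end{prop}

\begin{proof}
Let $G$ be a compact neighbourhood of $\operatorname{supp}\varphi$ in $\Pi_+$. By \eqref{toroidal}, the numerical range bound and Lemma \ref{lem:phase}, only the operators $P_k$ with $k\le\frac12$ have eigenvalues in $G$. These are the solutions of equations $\Phi(k,\la)+O(e^{-c\ell})=2\pi i\nu/\ell$ with $\nu\in\Z$. Any such solution satisfies
\[
\la=\Lambda(k,2\pi\nu/\ell)+O(\ell^{-1}\log\ell).
\]
Conversely, the contraction argument gives exactly one solution, which is simple, for each $\nu$ with $\Lambda(k,2\pi\nu/\ell)\in G$. Hence, uniformly in $k\le\frac12$,
\[
\sum_{\la\in\sigma(P_k)}\varphi(\la)=\frac\ell{2\pi}\int_0^\infty\varphi(\Lambda(k,\xi))\,d\xi+o(\ell).
\]
By Weyl's law there are $(|D|k^2/4\pi+o(1))R^2$ Neumann wavenumbers below $k$. Summation gives the claim, since $|Q|=\ell R^2|D|$.
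\end{proof}

The eigenvalues lie near the curves $k\mapsto\la(k,i\theta)$ for which $\ell\theta$ is an even multiple of $\pi$. The odd multiples give corridors which are free of the spectrum of \emph{all} channels, however large $R$ is.

\begin{prop}\label{prop:corridor}
There is $\delta_0>0$ such that, for every $\la_0\in G$, some path of length at most $C$ joins $-c_0$ to a point within $C/\ell$ of $\la_0$, and
\[
\|S^0(\la)\|\le e^{C\ell}
\]
whenever $\la$ is within $\delta_0/\ell$ of this path. The constants do not depend on $R$.
\end{prop}

\begin{proof}
Write $\la_0=\Lambda(k_0,\xi_0)$ and let $\theta$ be an odd multiple of $\pi/\ell$ nearest to $\xi_0$. Follow $\la(0,t+i\theta)$ for $-1\le t\le0$, and then $\la(k',i\theta)$ for $0\le k'\le k_0$. By Lemma \ref{lem:phase}(iii), this path has bounded length and ends within $C/\ell$ of $\la_0$. It begins at $\xi_0^2-2+3i\xi_0+o(1)$, which is at distance at least $c$ from $\Pi$. We join this point to $-c_0$ by a path of bounded length at distance at least $c$ from $\Pi$. Near that part, \eqref{numran} gives the estimate.

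Now let $\la$ be within $\delta_0/\ell$ of a point $\la(k',\omega)$ of the other two parts. Then $|\Phi(k',\la)-\omega|\le C\delta_0/\ell$. We claim that, if $\delta_0$ is small,
\begin{equation}\label{away}
\dist(\ell\Phi(k,\la),2\pi i\Z)\ge\delta_0\qquad\text{for all }k\in[0,\tfrac12].
\end{equation}
Suppose that this fails for some $k$, so that $|\re\Phi(k,\la)|<\delta_0/\ell$. If $\re\omega=0$, then
\[
|\re\Phi(k',\la)-\re\Phi(k,\la)|\le C\delta_0/\ell .
\]
Otherwise $k'=0$ and $\re\omega<0$, and the same bound follows from the monotonicity in Lemma \ref{lem:phase}(ii). The inequality in that statement now gives $|\ell\Phi(k,\la)-\ell\omega|\le C\delta_0$. But $\im\ell\omega$ is an odd multiple of $\pi$. For small $\delta_0$ this is a contradiction, and \eqref{away} follows.

By \eqref{away} and Lemma \ref{lem:phase}, $|d_k(\la)|\ge c$ for all $k\le k_*$. The maximum principle on a large fixed circle gives $|d_k(-c_0)|\le e^{C\ell}$. For trace class $X$ one has
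\[
|\det(1+X)|\,\|(1+X)^{-1}\|\le e^{\|X\|_1},
\]
see \cite[Theorem V.5.1]{GK}. With \eqref{trace1} and \eqref{Hadamard} we obtain $\|(P_k-\la)^{-1}\|\le e^{C\ell}$ for $k\le k_*$. For $k>k_*$ this norm is at most $1$, by the numerical range bound. The operators $T_k$ are covered by \eqref{toroidal}.
\end{proof}

\section{Limiting eigenvalue distribution in wide boxes}\label{sec:wide}

We compare the logarithmic potentials of the eigenvalues of $A_Q$ and $A_Q^0$. This device is classical for non-selfadjoint Toeplitz matrices, particularly when the range of the symbol has connected complement and empty interior, see \cite{Wid,Til}. Here the corridors take the place of that complement. Their narrowness costs a factor $e^{C\ell}$, which is absorbed by the width of the box.

\begin{proof}[Proof of Theorem \ref{thm:wide}]
We omit the index $n$. With $z=\la+c_0$, define
\[
p(\la)=|Q|^{-1}\log|{\det}_2(1-zS)|,\qquad p^0(\la)=|Q|^{-1}\log|{\det}_2(1-zS^0)|.
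\]
These functions are subharmonic in $\C$. Their Laplacians are $2\pi|Q|^{-1}$ times the counting measures of $\sigma(A_Q)$ and $\sigma(A_Q^0)$. They vanish at $-c_0$, and they are bounded above by $C|z|^2$, by \eqref{schatten} and the inequality $\log|\det_2(1+X)|\le\frac12\|X\|_2^2$. A sequence of subharmonic functions with these two properties is relatively compact in $L^1_{\rm loc}(\C)$, see \cite[Theorem 4.1.9]{Hor}. Let $p_\infty$ and $p^0_\infty$ be limits along a common subsequence. We shall show that they agree almost everywhere on every closed square $G\subset\Pi_+$.

Take a path from Proposition \ref{prop:corridor}, and let $\la$ be within $\delta_0/\ell$ of it. Then $1-zS=(1-zS^0)(1-X)$ with $X=z(1+zS^0(\la))(S-S^0)$. Therefore
\[
{\det}_2(1-zS)={\det}_2(1-zS^0)\,{\det}_2(1-X)\,e^{-z\tr(S^0X)}.
\]
By \eqref{schatten} and Propositions \ref{prop:wall} and \ref{prop:corridor},
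\[
p(\la)-p^0(\la)\le|Q|^{-1}\big(\tfrac12\|X\|_2^2+|z|\,\|S^0\|_2\|X\|_2\big)\le e^{C\ell}R^{-1/256}=:M.
\]
In this neighbourhood of the path $p^0$ is harmonic. So $v=M-p+p^0$ is non-negative and superharmonic there, and $v(-c_0)=M$.

Let $t=\delta_0/(4\ell)$. For $\la$ on the path, let $\bar v(\la)$ be the mean of $v$ over the disc of radius $t$ about $\la$. Then $\bar v(-c_0)\le M$. If $\la'$ is another point of the path and $|\la-\la'|\le t$, then
\[
\bar v(\la')\le9\,\bar v(\la).
\]
Indeed, the disc about $\la$ contains a point at which $v\le\bar v(\la)$. The disc of radius $3t$ about that point contains the disc about $\la'$, and the mean of $v$ over it is at most $\bar v(\la)$.

The end of the path is reached in $O(\ell)$ such steps. Consequently, within $C/\ell$ of each point of $G$ there is a disc of radius $t$ on which the mean of $|p-p^0|$ is at most $e^{C\ell}R^{-1/256}$, with a new constant $C$. This bound tends to $0$, because $\ell^{-1}\log R\to\infty$.

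Divide $G$ into equal squares with side comparable to $1/\ell$, large enough that each contains one of these discs. Let $G'$ be the union of the chosen discs. Then $\int_{G'}|p-p^0|\to0$, and hence $\int_{G'}|p_\infty-p_\infty^0|\to0$ along the subsequence. The set $G'$ fills the same fraction of each small square. Passing to a further subsequence, this fraction tends to some $c>0$, so $1_{G'}\to c1_G$ weak-$*$ in $L^\infty$. Thus $p_\infty=p_\infty^0$ almost everywhere on $G$.

It follows that $\Delta(p-p^0)\to0$ in the sense of distributions on $\Pi_+$. Proposition \ref{prop:count} now gives \eqref{density} for smooth $\varphi$. It extends to continuous $\varphi$ because the normalised counting measures are locally bounded, by \eqref{schatten}.

The limit measure gives positive mass to every non-empty open subset of $\Pi_+$. By symmetry about the real axis, $\dist(\la,\sigma(A_n))\to0$ for all $\la\in\Pi$. Proposition \ref{prop:poll} supplies the remaining requirements of spectral exactness.
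\end{proof}

\section{Eigenvalues near the origin}\label{sec:origin}

The function $E_k$ vanishes at $\la=k=\Lambda(k,0)$, but this zero is cancelled in $d_k$. The missing eigenvalues contribute a term of order $R^2$ to the resolvent trace, and this term is singular at the origin. We shall see that the body and the non-uniformity of the flow contribute only $O(R^{7/4})$.

\begin{proof}[Proof of Theorem \ref{thm:origin}]
We may assume $\eps\le\frac1{16}$ and $\delta\le\frac14$. Suppose that, along a subsequence, $A_Q$ has fewer than $R^{2-\delta}$ eigenvalues in $\{|\la|<\eps\}$. Define $\tau>0$ by
\[
8\tau/\eps=8^{-4/\delta}.
\]
Choose a circle $\Gamma\subset\varrho(A)$ with centre $-\tau$ and radius in $[\tau/4,\tau/2]$. Constants may now depend on $\eps$, $\delta$ and $\Gamma$. We call a function \emph{regular} if it is holomorphic and $O(R^3)$ in $\{|\la|\le\eps/2\}$.

By Lidskii's theorem,
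\[
F(\la):=\tr S(\la)^2=\sum_{\la'\in\sigma(A_Q)}(\la'-\la)^{-2},
\]
and we define $F^0$ likewise. By \eqref{schatten}, the eigenvalues with $|\la'|\ge\eps$ contribute a regular function. By Proposition \ref{prop:poll}(i), all eigenvalues stay at distance at least $c$ from $\Gamma$. Hence $F$ is the sum of a regular function and a term which is $O(R^{2-\delta})$ on $\Gamma$. Moreover, by \eqref{resid}, \eqref{schatten} and Proposition \ref{prop:HS},
\begin{equation}\label{FF0}
|F-F^0|\le(\|S(\la)\|_2+\|S^0(\la)\|_2)\,\|S(\la)-S^0(\la)\|_2\le CR^{7/4}\quad\text{on }\Gamma.
\end{equation}

Next we compute $F^0$. The operators $T_k$, and the operators $P_k$ with $k\ge\frac14$, have no eigenvalues in $\{|\la|<\eps\}$. Together they contribute a regular function. There are $O(R^{1/2})$ operators $P_k$ with $k<R^{-3/4}$. By \eqref{trace1}, and since their spectra lie in $\Pi$, they contribute $O(R^{3/2})$ on $\Gamma$.

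Let $R^{-3/4}\le k<\frac14$. In the disc $|\la+\tau|\le3\tau/4$ we have $\re\gamma\ge\sqrt{1+\tau}$, and so $\re\mu_-\le-c$. There \eqref{Delta} gives
\[
\Delta_k=e^{(\mu_++k)\ell}\big(\beta_++O(e^{-cR^{1/4}})\big).
\]
Since $\beta_+=(\la+k)(\mu_+-k)/(\mu_++k)$, this means that
\[
d_k=\frac{e^{(\mu_++k-1/2)\ell}(\mu_+-k)}{4k\gamma(\mu_++k)}\cdot\frac{1+r_k}{\la-k},\qquad(\la+k)r_k=O(e^{-cR^{1/4}}).
\]
The first factor is holomorphic and zero-free in $\{|\la|<\frac18\}$, and the second derivative of its logarithm is $O(\ell)$ in $\{|\la|\le\eps/2\}$. As $d_k$ is entire, $r_k$ is holomorphic in the disc. Apply the maximum principle on a concentric circle with radius in $[5\tau/8,3\tau/4]$ which is at distance at least $\tau/16$ from $-k$. This gives $r_k=O(e^{-cR^{1/4}})$ for $|\la+\tau|\le5\tau/8$.

We now sum \eqref{Hadamard} over these $O(R^2)$ channels. On $\Gamma$ the function $F^0$ equals a regular function, plus $O(R^{3/2})$, minus
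\[
N(\la)=\sum_{R^{-3/4}\le k<1/4}(k-\la)^{-2},
\]
where $k$ runs through the Neumann wavenumbers. Comparison with $F$ by \eqref{FF0} shows that $N=N_1+N_2$, with $N_1$ regular and $N_2=O(R^{2-\delta})$ on $\Gamma$. The function $N_2=N-N_1$ is holomorphic inside $\Gamma$.

The $j$-th Taylor coefficient of $N$ at $-\tau$ is $(j+1)\sum(k+\tau)^{-j-2}$. By Weyl's law, the terms with $k\le\tau$ contribute at least $cR^2(2\tau)^{-j}$. Cauchy's estimates for $N_1$ and $N_2$ therefore give
\[
cR^2(2\tau)^{-j}\le CR^3(\eps/4)^{-j}+CR^{2-\delta}(\tau/4)^{-j},
\]
that is,
\[
c\le CR\,8^{-4j/\delta}+CR^{-\delta}8^j\qquad\text{for all }j\ge0 .
\]
For $j=\lfloor\frac\delta2\log_8R\rfloor$ the right-hand side is $O(R^{-1}+R^{-\delta/2})$. This is a contradiction, and the first assertion follows.

The infimum of $\re\sigma(A)$ is attained at $0$ or at an eigenvalue outside $\Pi$. In both cases that point is approximated, so $\limsup_n\inf\re\sigma(A_n)\le\inf\re\sigma(A)$. By uniform sectoriality, the eigenvalues of $A_n$ with $\re\la\le0$ lie in a fixed compact set. The opposite inequality, for the lower limit, now follows from Proposition \ref{prop:poll}(i).
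\end{proof}

\section{Axisymmetric flows}\label{sec:axi}

We shall work with an exponential weight which reduces the resolvent norm to $O(R)$. We need the following estimate for ordinary differential operators.

\begin{lemma}\label{lem:ODE}
Let $\nu\in\{1,2\}$ and $\ell\ge1$. Let $q$ be a monic polynomial with roots $r_1,\dots,r_{2\nu}$ such that $|r_i|\le M$ and $|r_i-r_j|\ge1/M$ for $i\ne j$. Suppose that $\re r_i\le M/\ell$ for $i\le\nu$ and $\re r_i\ge-M/\ell$ for $i>\nu$. Put $g_i(x)=e^{r_ix}$ for $i\le\nu$ and $g_i(x)=e^{r_i(x-\ell)}$ for $i>\nu$. Suppose that the determinant of the values $g_i^{(j)}(0)$, $g_i^{(j)}(\ell)$, $0\le j<\nu$, has modulus at least $1/M$. Then
\[
\|\psi\|_{H^\nu}\le C_M\,\ell\,\|q(\p)\psi\|_{H^{-\nu}},\qquad\psi\in H^\nu_0(0,\ell).
\]
\end{lemma}

\begin{proof}
A fundamental solution $\mathcal G$ is given by $\sum_{i\le\nu}e^{r_ix}/q'(r_i)$ for $x>0$ and by $-\sum_{i>\nu}e^{r_ix}/q'(r_i)$ for $x<0$. On $[-\ell,\ell]$ its derivatives of order at most $2\nu$ are bounded by $C_M$, apart from a unit point mass in $\mathcal G^{(2\nu)}$.

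Suppose that $\|q(\p)\psi\|_{H^{-\nu}}\le1$, and write $q(\p)\psi=\sum_{j\le\nu}f_j^{(j)}$ with $\|f_j\|\le C$. Extend $f_j$ by zero and set $\psi_0=\sum\mathcal G^{(j)}*f_j$. Then $\|\psi_0\|_{H^\nu(0,\ell)}\le C_M\ell$, and the derivatives of $\psi_0$ of order less than $\nu$ are bounded by $C_M\ell^{1/2}$ on $[0,\ell]$. So $\psi-\psi_0$ is a combination of the $g_i$ with coefficients $O(\ell^{1/2})$. Finally, $\|g_i\|_{H^\nu}\le C_M\ell^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axi}]
By Proposition \ref{prop:poll} and symmetry about the real axis, it suffices to find an eigenvalue within $C/R$ of each $\la_0=\Lambda(k_0,\xi_0)$ in a compact subset of $\Pi_+$. We take $G$ in Section \ref{sec:red} to be a compact neighbourhood of this subset. We may assume that the extension of $w$ into $K$ is axisymmetric.

\emph{Step 1: choice of a sector.} Let $(x_1,r,\theta)$ be cylindrical coordinates. All our forms are reduced by the sector of fields whose cylindrical components depend on $\theta$ through the factor $e^{im\theta}$. In this sector $u_1$ and $u_2\pm iu_3$ have angular frequencies $m$ and $m\pm1$. Hence, for $m\ge2$,
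\begin{equation}\label{Hardy}
|u|\le\frac{r}{m-1}\,|\nabla u|\qquad\text{pointwise}.
\end{equation}
The wavenumbers of the channels in the sector are the positive zeros of $J_m'$ (for $P_k$) and of $J_m$ (for $T_k$), divided by $R$. These zeros interlace, and the first ones satisfy
\[
j'_{m,1}=m+c_1m^{1/3}+O(m^{-1/3}),\qquad j_{m,1}=m+c_2m^{1/3}+O(m^{-1/3})
\]
with $0<c_1<c_2$, see \cite[\S10.21]{NIST}. We can therefore choose $m$, comparable to $R$, such that $k_1:=j'_{m,1}/R=k_0+O(1/R)$. Every other wavenumber in the sector is at least $k_1+cR^{-2/3}$. From now on all fields belong to this sector.

\emph{Step 2: the uniform flow.} Let $\xi_1$ be a multiple of $2\pi/\ell$ nearest to $\xi_0$. Put $\la_1=\la(k_1,i\xi_1)=\la_0+O(1/R)$. Let $\Gamma$ be the circle $|\la-\la_1|=\delta_1/R$, with $\delta_1>0$ small and fixed. By Lemma \ref{lem:phase}(i) and Rouch\'e's theorem, $P_{k_1}$ has an eigenvalue inside $\Gamma$. On $\Gamma$ we have
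\begin{equation}\label{onGamma}
|E_{k_1}|\ge ce^{\ell/2},\qquad\re\mu_-(k_1,\la)=k_1+O(1/R).
\end{equation}

Define weighted norms by
\[
\|u\|_\pm^2=\int_Qe^{\pm2k_1x_1}(|u|^2+|\nabla u|^2)+\varkappa\int_{\rm wall}e^{\pm2k_1x_1}|u_\perp|^2 .
\]
The channels are orthogonal in both norms. Split $u=u'+u''$ into the channels with $k\le k^*$ and those with $k>k^*$, where $k^*$ is a large constant. Write $\fa^0_\la=\fa^0-\la(\cdot,\cdot)$. We claim that, for $\la\in\Gamma$,
\begin{equation}\label{infsup}
\|u'\|_-\le CR\sup_{v'}\frac{|\fa^0_\la[u,v']|}{\|v'\|_+},\qquad\|u''\|_-\le C\sup_{v''}\frac{|\fa^0_\la[u,v'']|}{\|v''\|_+},
\end{equation}
where $v'$ and $v''$ range over the two groups of channels.

It suffices to prove this in each channel. Multiply the function $\psi$ representing $u$ by $e^{-k_1x_1}$, and the one representing $v$ by $e^{k_1x_1}$. This replaces $\p$ by $\p+k_1$ in \eqref{ODE}. Both squared norms become uniformly equivalent to $\int(\eta^2+k^2)^\nu|\hat\psi(\eta)|^2d\eta$, where $\nu=2$ for $P_k$ and $\nu=1$ for $T_k$. If $k>k^*$, the real part of the symbol is at least $\frac12(\eta^2+k^2)^\nu$. This proves the second estimate.

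For $k\le k^*$ we apply Lemma \ref{lem:ODE} to the roots $-k,\mu_-,k,\mu_+$, respectively $\mu_-,\mu_+$, each shifted by $-k_1$. They are uniformly separated, because $\im\mu_-=-\im\mu_+\ge c$. Their real parts satisfy the hypothesis, because $k\ge k_1$, $\re\mu_+\ge\frac12$, and $\re\mu_-$ is decreasing in $k$ and obeys \eqref{onGamma}. For $T_k$ the determinant in the lemma is $1-e^{-\gamma\ell}$. For $P_k$ it is
\[
e^{-(\mu_++k)\ell}\Delta_k=4k\gamma e^{(\mu_--k-1/2)\ell}E_k=\beta_+-2k\gamma e^{(\mu_--k)\ell}+O(e^{-cR}).
\]
If $k=k_1$, its modulus is bounded below by \eqref{onGamma}. For the other channels $|e^{(\mu_--k)\ell}|\le Ce^{-cR^{1/3}}$ and $|\beta_+|\ge c$. This proves \eqref{infsup}.

We also have, for each fixed $t$,
\begin{equation}\label{dark}
\|v'\|_{H^1(B_t)}\le C_tR^{-2}\|v'\|_+ .
\end{equation}
To see this, let $Y$ be one of the normalised profiles $\phi$, $\nabla\phi/k$, $\nabla^\perp\chi/k$ in the sector, with $k\le k^*$. Since $-\Delta Y=k^2Y$, Caccioppoli's inequality and \eqref{Hardy} give
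\[
\|Y\|_{H^1(r<t)}\le C\|Y\|_{L^2(r<t+1)}\le C_tm^{-1}\|Y\|_{H^1(r<t+1)}.
\]
Three iterations give $\|Y\|_{H^1(r<t)}\le C_tR^{-3}$. There are $O(R^2)$ such profiles, so \eqref{dark} follows from the Cauchy--Schwarz inequality.

\emph{Step 3: no eigenvalue crosses $\Gamma$.} For $0\le s\le1$ and $b\ge0$, consider the form
\[
\fa_{s,b}=\fa^0+s\fb+b(1_K\,\cdot,\cdot)
\]
on the sector of $\cV^0$. We claim that for large $R$ none of these forms has an eigenvalue on $\Gamma$. Suppose that $u$ is an eigenfunction with eigenvalue $\la\in\Gamma$, and that $\|u\|_-=1$.

If $\zeta$ is a smooth axisymmetric function with compactly supported gradient, put
\[
\Theta_\zeta v=\zeta v+\frac im\,(v\cdot\nabla\zeta)\,re_\theta .
\]
This field is solenoidal, since $\Div(fre_\theta)=\p_\theta f$, and it lies in the sector. Fix $t_0$ with $K\subset B_{t_0}$.

First take $\zeta\ge0$ equal to $1$ on $B_{2t_0}$ and supported in $B_{3t_0}$. Test the eigenvalue equation with $\Theta_\zeta u$ and take real parts. The term containing $b$ is non-negative, so
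\[
\|u\|^2_{H^1(B_{2t_0})}\le C\|u\|_{H^1(B_{3t_0})}\big(\|u\|_{L^2(B_{3t_0})}+m^{-1}\|u\|_{H^1(B_{3t_0})}\big)\le C/R,
\]
by \eqref{Hardy}.

Next take $\zeta$ equal to $0$ on $B_{t_0}$ and to $1$ outside $B_{2t_0}$, and test with $\Theta_\zeta v$. The term containing $b$ vanishes. The field $v-\Theta_\zeta v$ vanishes outside $B_{2t_0}$, and its $H^1$-norm is at most $C\|v\|_{H^1(B_{2t_0})}$. Therefore
\[
|\fa^0_\la[u,v]|\le CR^{-1/2}\|v\|_{H^1(B_{2t_0})}+C\|e^{k_1x_1}\varpi v\|.
\]
For $t\ge2t_0$ let $\eps_t=\sup_{|x|>t}|y|\varpi(x)$. Applying \eqref{Hardy} to the last term, we obtain
\[
|\fa^0_\la[u,v]|\le C_tR^{-1/2}\|v\|_{H^1(B_t)}+C\eps_tR^{-1}\|v\|_+ .
\]
Now \eqref{infsup} and \eqref{dark} give
\[
1=\|u\|_-\le C_tR^{-1/2}+C\eps_t,
\]
with constants independent of $s$ and $b$, and with $C$ independent of $t$. By \eqref{H}, $\eps_t\to0$ as $t\to\infty$. Choosing first $t$ and then $R$ large, we reach a contradiction.

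\emph{Step 4: conclusion.} Fix a large box. The resolvents of the forms $\fa_{s,b}$ are compact and depend continuously on $(s,b)$ in norm. By Step 3 the number of eigenvalues inside $\Gamma$ is constant, and by Step 2 it is positive.

So for each $b$ the form $\fa_{1,b}$ has an eigenvalue $\la_b$ inside $\Gamma$, with an eigenfunction $u_b$ of $L^2$-norm $1$. By \eqref{coerc}, $\|u_b\|^2_{H^1}+b\|u_b\|^2_{L^2(K)}\le C$. Along a sequence $b\to\infty$, the eigenvalues $\la_b$ converge to a point $\la$ on or inside $\Gamma$, and $u_b$ converges weakly in $H^1$ and strongly in $L^2$ to some $u\in\cV$ with $\|u\|=1$. Testing with fields in $\cV$ shows that $A_Qu=\la u$. Since $|\la-\la_0|\le C/R$, the proof is complete.
\end{proof}

\section{Example}\label{sec:ex}

Let $K$ be a ball centred at the origin. Leray's construction, carried out among axisymmetric fields, gives an axisymmetric steady flow with finite Dirichlet integral at every Reynolds number. Computations indicate that this flow loses stability at a Reynolds number of about $210$, see \cite{NA}. Theorems \ref{thm:wide}, \ref{thm:origin} and \ref{thm:axi} apply on both sides of this threshold.

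Consider the interior point $\la_0=\frac12+\frac i4=\Lambda(\frac14,\frac12)$ of $\Pi$. In a free-slip cylinder of radius $R$ and comparable length, the proof of Theorem \ref{thm:axi} produces an eigenvalue $\la_0+O(1/R)$ with azimuthal number $m\sim R/4$. In the wide boxes of Theorem \ref{thm:wide}, the limiting number of eigenvalues at $\la_0$, per unit volume of the box and unit area of the $\la$-plane, is
\[
\frac{k}{4\pi^2(1-2k+4\xi^2)}\bigg|_{k=1/4,\ \xi=1/2}=\frac1{24\pi^2}.
\]

For comparison, take $U=e_1$ and remove the pressure and the constraint $\Div u=0$ from \eqref{LNS}. The resulting operator $-\Delta+\p_1$ outside the ball still has spectrum $\Pi$. On a box with Dirichlet ends and a Dirichlet or Neumann wall, however, the substitution $u=e^{x_1/2}v$ turns it into $-\Delta+\frac14$. Its truncated spectra therefore lie in $[\frac14,\infty)$ for all $\ell$ and $R$. They stay at distance at least $\frac14$ from both $\la_0$ and the origin.

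\end{document}
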